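\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\fr}{\mathfrak}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\re}{\operatorname{Re}}

\title{Homogeneous exponential families and quantum state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tangent bundle of an exponential family is a K\"ahler manifold. Molitor proposed to read it as a space of quantum states, with the K\"ahler functions as observables.

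We determine, in every dimension and over arbitrary sample spaces, the exponential families whose observables distinguish nearby states. They are the products of multinomial families, negative multinomial families, hyperbolic families, and Poisson extensions of families that are homogeneous under an affine group.

Behind this result is a classification of the abelian isometric actions with a Lagrangian orbit on simply connected homogeneous K\"ahler manifolds. It also identifies the resulting state spaces, and shows that a holomorphically homogeneous tube over a convex base without lines is affinely homogeneous, up to strip factors.
\end{abstract}

\section{Introduction -- summary}

Quantum mechanics can be expressed through the K\"ahler geometry of the projective space \cite{AS}. States are points, and observables are \textit{K\"ahler functions}, that is, functions whose Hamiltonian flow is isometric. In \cite{Mol12}, Molitor argued that this geometry has a statistical source. The tangent bundle $T\E$ of any exponential family $\E$ is K\"ahler, and a suitable quotient $\E^{\C}$, the \textit{K\"ahlerification}, serves as a generalized state space. Positive probabilities on a finite set lead to the projective space, binomial distributions to the spin, and Gaussians of fixed variance to the harmonic oscillator. Gaussians of unknown variance were added in \cite{Mol14}; they lead to the Siegel--Jacobi space.

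In these examples a state is determined by the values of the observables. Every physical theory requires this, but the construction does not guarantee it: the only K\"ahler functions it always provides are the means of the sufficient statistics, and these are constant on the fibres of $T\E\to\E$. The scope of the programme therefore depends on the following question: \textit{which exponential families have enough observables to distinguish nearby states?} We call them \textit{homogeneous}, because the condition amounts to the local homogeneity of $T\E$.

This paper answers the question (Theorem \ref{main}). \textit{An exponential family is homogeneous if and only if it is a product of families of four kinds: multinomial, negative multinomial, hyperbolic, and Poisson extensions of transformation families.} Here a transformation family is one whose members are permuted transitively by affine maps of the sufficient statistic, as Gaussian and Wishart laws are. A Poisson extension adjoins counts whose conditional intensities are semi-invariants of the group. For instance, a $2\times2$ Wishart matrix $X$, observed together with a Poisson count of intensity proportional to $X_{11}$, is homogeneous. Its state space is Piatetski-Shapiro's non-symmetric domain in $\C^4$.

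Two parts of the picture were known. The first is constant holomorphic sectional curvature. It corresponds to the six families of Morris \cite{Mor} in dimension one (see \cite{Mol19,TY}), and to the $2n+4$ families of Casalis \cite{Cas} in dimension $n$. Its geometric side is studied in \cite{FK,DDH,Sak}, the last two works using abelian groups of isometries of complex space forms. The second part is the case where a transitive \textit{affine} group is given in advance. This is the theory of Vinberg \cite{Vin63} and Shima \cite{Shi}, whose probabilistic counterpart is the theory of Riesz measures \cite{Gin,Ish,IK}. We make no assumption on the curvature, and our isometries need not respect the fibration $T\E\to\E$. The point of the theorem is that, apart from three series living on space forms, an affine group is nevertheless present, and that Poisson variables are the only way to conceal it.

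The proof is geometric, and applies to every Hessian metric (Theorem \ref{geom}). In \S\ref{sec:pairs} we pass to an abelian group $A$ acting with a Lagrangian orbit on a homogeneous K\"ahler manifold. The structure theory of such manifolds \cite{GPV,Dor,DN}, which we use as an input, provides triangular groups of isometries but says nothing about the position of $A$. In \S\ref{sec:tri} we show that the compact part of $A$ is generated by complex reflections, and deduce that $A$ normalizes a simply transitive triangular group, except on space forms. In \S\ref{sec:lag} we show that the noncompact part of $A$ is normal in a suitable triangular group, with one series of exceptions, and that each reflection then produces a Poisson variable.

In \S\ref{sec:transf} we write the transformation families in terms of independent gamma and Gaussian variables. They depend on the same kind of algebraic data as homogeneous cones, so they do not form a finite list. In \S\ref{sec:qm} we return to quantum mechanics: the K\"ahlerification of a homogeneous family exists, it has a homogeneous completion, and this completion is a product of projective spaces and of the tangent bundle of a transformation family.

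\section{Exponential families and K\"ahler functions}

We identify an exponential family with the family of laws of its sufficient statistic, and take its parameter space maximal. Thus $\mu$ is a positive measure on $\R^n$, not carried by an affine hyperplane,
\[
\psi(\theta)=\ln\int e^{\theta\cdot x}\,\mu(dx),\qquad
\E=\{e^{\theta\cdot x-\psi(\theta)}\mu(dx)\mid\theta\in\Theta\},
\]
where the interior $\Theta$ of $\{\psi<\infty\}$ is assumed nonempty. In the coordinates $z=\theta+iy$, the K\"ahler structure of $T\E=\Theta+i\R^n$ considered in \cite{Mol12} is
\begin{equation}\label{tube}
g=\sum\psi_{ij}(\theta)\,(d\theta_i\,d\theta_j+dy_i\,dy_j),\qquad
\omega=\sum d\eta_i\wedge dy_i=2i\,\partial\bar\partial\,\psi(\re z).
\end{equation}
Here $\eta=\nabla\psi(\theta)$ is the mean. The Hessian of $\psi$, as a function of $\eta$, is the \textit{variance function} $V$.

These formulas make sense for any germ $\psi$ of smooth function with positive definite Hessian. We call such a germ a \textit{potential}. Two potentials are \textit{equivalent} if they differ by an affine change of variables and the addition of an affine function; for families, this means an affine change of the statistic. The Legendre transform $\psi^*(\eta)$ has Hessian $V^{-1}$. Hence $V$ determines $\psi$ up to a translation and a constant, and a family is determined by its variance function on any open set.

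Let $\A$ be the space of affine functions of $\eta$. We regard $\theta$ as the linear function $\theta\cdot\eta$, and extend $\psi$ to an open subset of $\A$ by $\psi(\theta+c)=\psi(\theta)+c$ for constants $c$. The gradient of $\eta_i$ is $\partial_{\theta_i}$, so that
\begin{equation}\label{gram}
V(X,Y)=g(\grad X,\grad Y)\qquad(X,Y\in\A).
\end{equation}

The K\"ahler functions of a connected K\"ahler manifold $M$ form a finite dimensional Lie algebra $\K(M)$ for the bracket $\{f,h\}=\omega(X_f,X_h)$. The next lemma is contained in \cite[\S5]{Mol12}.

\begin{lemma}\label{centralizer}
The elements of $\A$ are commuting K\"ahler functions, and a K\"ahler function commuting with $\A$ belongs to $\A$.
\end{lemma}
\begin{proof}
A function $f$ commutes with $\A$ exactly when it depends only on $\eta$. Then $X_f=-\sum(\partial f/\partial\eta_i)\,\partial_{y_i}$, which is holomorphic exactly when its real coefficients are constant.
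\end{proof}

\begin{definition}
A potential is homogeneous if the differentials of the local K\"ahler functions of \eqref{tube} span the cotangent space at its base point. An exponential family is homogeneous if the differentials of the elements of $\K(T\E)$ span the cotangent space at some point.
\end{definition}

The two notions agree, since local Killing fields of a simply connected analytic manifold extend globally \cite{Nom}. By the constant rank theorem, $\E$ is homogeneous if and only if $\K(T\E)$ separates the points of some nonempty open subset of $T\E$.

\section{Homogeneous exponential families}

We begin with the examples. For $s>0$, consider the potentials
\begin{align}
&s\ln\big(1+e^{\theta_1}+\dots+e^{\theta_n}\big),\tag{I}\\
-&s\ln\big(1-e^{\theta_1}-\dots-e^{\theta_n}\big),\tag{II}\\
-&s\ln\big(\cos\theta_0-e^{\theta_1}-\dots-e^{\theta_{n-1}}\big),\qquad|\theta_0|<\pi/2.\tag{III}
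\end{align}
When $s$ is an integer, (I) defines a \textit{multinomial} family. For all $s>0$, (II) defines a \textit{negative multinomial} family and (III) a \textit{hyperbolic} family \cite{Cas}. In the latter, a negative multinomial vector $N$ is accompanied by a variable whose conditional law is a Meixner law of parameter $s+\sum N_j$.

With $w_j=e^{z_j/2}$, the potentials (I) and (II) become $\pm s\ln(1\pm|w|^2)$, and describe the projective space and the ball. With $w_0=e^{iz_0}$ and $w_j=e^{(z_j+iz_0)/2}$, the potential (III) becomes
\begin{equation}\label{siegel}
-s\ln\Big(\re w_0-\sum_{j\geq1}|w_j|^2\Big)
\end{equation}
up to a pluriharmonic term; this is the Siegel model of the ball. All three are therefore homogeneous.

\begin{definition}
An exponential family $\E_0$ on $\R^d$, $d\geq0$, is a transformation family if a connected group $S_0$ of affine maps of $\R^d$ permutes its members transitively. An intensity for $S_0$ is an affine function $\ell$, of positive mean, such that $\ell\circ\sigma$ is a multiple of $\ell$ for every $\sigma\in S_0$.
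\end{definition}

\begin{lemma}\label{local}
Suppose that a connected affine group $S_0$ has an open orbit through the mean of a member of $\E_0$, and locally preserves the variance function there. Then $\E_0$ is a transformation family for $S_0$. Every intensity is a positive constant or has a gamma law.
\end{lemma}
\begin{proof}
The variance function determines the family, so the elements near the identity, and hence all elements of $S_0$, preserve $\E_0$. They are isometries of the Fisher metric. An open orbit is complete, hence closed, hence equal to $\E_0$. For an intensity $\ell$, the quotient of the variance by the squared mean is $S_0$-invariant, so it is a constant $\kappa\geq0$. The cumulant function $k$ of $\ell$ thus solves $k''=\kappa(k')^2$ with $k'(0)>0$.
\end{proof}

Let $\ell_1,\dots,\ell_m$ be intensities for the same group $S_0$, where $m\geq0$ and repetitions are allowed. Draw $X$ from a member of $\E_0$ and, given $X$, independent Poisson variables $N_j$ of means $\ell_j(X)$. We call the exponential family generated by the law of $(X,N)$ a \textit{Poisson extension} of $\E_0$. If $\varphi$ is the potential of $\E_0$, the potential of the extension is equivalent to
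\begin{equation}
\varphi\big(\theta+e^{v_1}\ell_1+\dots+e^{v_m}\ell_m\big).\tag{IV}
\end{equation}
More generally, we speak of a \textit{potential of type} (IV) whenever $\varphi$ is a potential whose variance function is locally preserved by a connected affine group $S_0$ with an open orbit at the base point, and the $\ell_j$ are affine semi-invariants of $S_0$, positive at that point.

Such a potential is homogeneous. Indeed, writing $e^{v_j}=|w_j|^2$ as above, we obtain the K\"ahler potential
\begin{equation}\label{model}
\varphi\Big(\re z+\sum|w_j|^2\ell_j\Big).
\end{equation}
For $\sigma\in S_0$ near the identity there are an affine function $X_\sigma$ and numbers $c_j>0$ with $\varphi(X\circ\sigma+X_\sigma)=\varphi(X)$ and $\ell_j\circ\sigma=c_j\ell_j$. Up to pluriharmonic terms, \eqref{model} is then preserved by the imaginary translations of $z$ and by
\[
(z,w_j)\mapsto(z\circ\sigma+X_\sigma,\sqrt{c_j}\,w_j),\qquad
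(z,w_j)\mapsto\Big(z-\sum_k(2\bar b_kw_k+|b_k|^2)\ell_k,\;w_j+b_j\Big),
\]
where $b\in\C^m$ and $z$ is read modulo constants. Together these maps are locally transitive.

Our main results say that there are no other examples.

\begin{theorem}\label{main}
An exponential family is homogeneous if and only if it is equivalent to a product of families, each of which is multinomial, negative multinomial, hyperbolic, or a Poisson extension of a transformation family.
\end{theorem}

\begin{theorem}\label{geom}
A potential is homogeneous if and only if it is equivalent to a sum, in separate variables, of potentials of types \textup{(I)--(IV)}.
\end{theorem}

Sufficiency has just been checked. Necessity occupies the next three sections.

\section{Commuting K\"ahler functions on homogeneous manifolds}\label{sec:pairs}

\begin{definition}
A pair $(M,\A)$ consists of a simply connected homogeneous K\"ahler manifold $M$ of complex dimension $n$ and a commutative subalgebra $\A\subseteq\K(M)$ with a basis $1,\eta_1,\dots,\eta_n$ such that the $d\eta_i$ are independent at some point. Such a point is called regular.
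\end{definition}

We write $G$ for the identity component of the group of holomorphic isometries of $M$, and $\fr g=\K(M)/\R$ for its Lie algebra. The subalgebra $\fr a=\A/\R$ generates a subgroup $A$, whose orbit through a regular point is Lagrangian. Near such a point, the commuting holomorphic fields $\grad\eta_i$ define coordinates in which the structure has the form \eqref{tube}. Thus a pair has a potential at each regular point, with variance function \eqref{gram}. By analyticity, Lemma \ref{centralizer} holds on $M$.

\begin{lemma}\label{globalize}
Every homogeneous potential is a potential of a pair.
\end{lemma}
\begin{proof}
Let $\K$ be the algebra of K\"ahler functions on a small connected neighbourhood of the base point $o$. Since their differentials span, the isotropy algebra $\{f\mid df_o=0\}$ is the coadjoint stabilizer of the functional $f\mapsto f(o)$. It therefore generates a closed subgroup of the simply connected group with Lie algebra $\K$. The quotient $M$ is simply connected, and is equivariantly isomorphic to the given manifold near $o$. The K\"ahler structure extends by invariance, and the elements of $\K$ extend through the map from $M$ to the coadjoint orbit.
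\end{proof}

\begin{lemma}\label{product}
Every pair is a product of pairs in which $M$ is de Rham irreducible or flat.
\end{lemma}
\begin{proof}
Let $M=M_1\times M_2$, of dimensions $n_1,n_2$, with $M_1$ irreducible and not flat. Then $\fr g=\fr g_1\oplus\fr g_2$. Fix a regular point $x=(x_1,x_2)$. The projection $\fr a_i$ of $\fr a$ to $\fr g_i$ spans $T_{x_i}M_i$ over $\C$. Hence a holomorphic field on $M_i$ which commutes with $\fr a_i$ and vanishes at $x_i$ is zero.

If $\dim\fr a_1>n_1$, there are $X,Y\in\fr a_1$, not both zero, such that $X+JY$ vanishes at $x_1$, and so everywhere. Then $Y$ and $JY$ are both Killing, so $\nabla Y$ is both skew and symmetric. This gives a nonzero parallel field on $M_1$, which is impossible.

Consequently $\dim(\fr a\cap\fr g_2)\geq n_2$, and the values of $\fr a\cap\fr g_2$ at $x_2$ form a Lagrangian subspace $L_2$. The Lagrangian subspace $\fr a\cdot x$ contains $L_2$, so it has the form $L_1\oplus L_2$. An element of $\fr a$ with value in $L_1$ has zero second component, by the first paragraph. Thus $\fr a=(\fr a\cap\fr g_1)\oplus(\fr a\cap\fr g_2)$.
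\end{proof}

The next two facts are standard; we include their short proofs.

\begin{lemma}\label{ideal}
If $M$ is irreducible or flat and $\fr g$ has a simple nonabelian ideal $\fr l$, then $\fr g=\fr l$.
\end{lemma}
\begin{proof}
In the flat case $\fr g=\fr u(n)\ltimes\C^n$ has no such ideal. Otherwise write $\fr g=\fr l\oplus\fr g'$, a sum of ideals. As $\fr l$ is perfect, the corresponding functions Poisson commute. Hence $\fr l\cdot x$ and $\fr g'\cdot x$ are $\omega$-orthogonal, and therefore complementary and symplectic. The isotropy algebra $\fr l_x$ is then the centralizer of the value $Z\in\fr l\cong\fr l^*$ of the moment map. In particular $Z\in\fr l_x$, and $Z$ acts semisimply and complex linearly on $T_xM$, with image $\fr l\cdot x$ and kernel $\fr g'\cdot x$. These spaces are thus complex and orthogonal, and $M$ is locally the Riemannian product of the two orbits. Irreducibility gives $\fr g'=0$.
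\end{proof}

\begin{lemma}\label{reflection}
Let $M$ be an irreducible Hermitian symmetric space. Suppose that a nontrivial torus of $G$ fixes a point $o$, and that its nonzero weights on the complex space $T_oM$, counted with multiplicity, are linearly independent. Then $M$ is a projective space or a ball.
\end{lemma}
\begin{proof}
The isotropy algebra $\fr k$ contains $\fr u(Y)$ for some complex line $Y$. Take a maximal subspace $Y$ with this property. If a line $Y'$ is neither contained in $Y$ nor orthogonal to it, then $\fr u(Y)$ and $\fr u(Y')$ generate $\fr u(Y+Y')$. Hence isotropy elements close to the identity preserve $Y$. By irreducibility $\fr k=\fr u(n)$, and the holomorphic sectional curvature is constant.
\end{proof}

We shall use the following results of the structure theory. A solvable group is \textit{split} if its adjoint representation has real weights.

\begin{theorem}\label{structure}
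Let $M$ be a simply connected homogeneous K\"ahler manifold.
\begin{description}
\item[$(i)$] \textup{\cite{DN}} $M$ is biholomorphic to $D\times\C^k\times F$, with $D$ a homogeneous bounded domain and $F$ a flag manifold. Each fibre over $D$, with the induced metric, is the product of a flat $\C^k$ and a homogeneous K\"ahler $F$.
\item[$(ii)$] \textup{\cite{Kan}} The identity component of $\operatorname{Aut}(D)$ has trivial centre; in particular it is a linear group.
\item[$(iii)$] \textup{\cite{Dor}} If a solvable subgroup of $G$ is transitive, then a split solvable subgroup of $G$ is simply transitive.
\end{description}
\end{theorem}

Item $(iii)$ is the geometric form of the theorem that solvable K\"ahler algebras are modifications of split ones. The group $G$ permutes the fibres over $D$, which are the common level sets of the bounded holomorphic functions. It also permutes the copies of $F$, which are the maximal connected compact complex submanifolds.

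\begin{proposition}\label{compact}
Let $(M,\A)$ be a pair with $M$ irreducible and $e=\dim_\C F>0$. Then $M$ is a projective space and $A$ is a maximal torus. The potential is of type \textup{(I)}.
\end{proposition}
\begin{proof}
Integrating $\omega^{e+1}$ along $F$ gives a positive $(1,1)$-form $\omega'$ on $M'=D\times\C^k$. For $f,h\in\A$, the value of $\omega'$ on the projections of $X_f,X_h$ is a linear combination of
\[
\int_F\{f,h\}\,\omega^e\qquad\text{and}\qquad\int_Fdf\wedge dh\wedge\omega^{e-1},
\]
so it vanishes. As in Lemma \ref{product}, the projected fields are determined by their values at the image of a regular point. They therefore form a space of dimension at most $n-e$, and the ideal $\fr v\subseteq\fr g$ of fields tangent to the copies of $F$ is nonzero.

If an element of $\fr v$ vanishes on one copy of $F$, its linearization there is skew and nilpotent, so the element is zero. Thus $\fr v$ embeds as an ideal in a transitive algebra of holomorphic Killing fields of $F$. That algebra is compact. It has no centre, because a Hamiltonian field on $F$ has a zero. Hence $\fr v$ is compact semisimple, and Lemma \ref{ideal} shows that $\fr g=\fr v$ is simple and $M=F$.

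By Lemma \ref{centralizer}, $A$ is a maximal torus of $G$. It has dimension $n$, so its $n$ weights at a fixed point are independent. These weights are the positive roots outside the isotropy algebra, and a root that is a sum of two of them is again one of them. Independence excludes such sums, which means that $F$ is Hermitian symmetric. Now apply Lemma \ref{reflection}.
\end{proof}

\section{Triangular groups of holomorphic isometries}\label{sec:tri}

In this section $F$ is a point. Then $M$ is contractible, and the maximal compact subgroups of $G$ are exactly the stabilizers of points.

\begin{proposition}\label{position}
Let $(M,\A)$ be a pair with $M$ contractible, and irreducible or flat. One of the following holds.
\begin{description}
\item[$(a)$] $M$ is a ball and $A$ is an $n$-dimensional torus. The potential is of type \textup{(II)}.
\item[$(b)$] There are a simply transitive split solvable group $S\subseteq G$ and a torus $T\subseteq A$, normalizing $S$ and fixing a point $o$, such that $\fr a=\fr t\oplus(\fr a\cap\fr s)$. The nonzero weights of $T$ on $T_oM$, counted with multiplicity, form a basis of $\fr t^*$.
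\end{description}
\end{proposition}

The proof rests on four lemmas. The first two hold for any contractible homogeneous $M$.

\begin{lemma}\label{separate}
$G$ contains a simply transitive split solvable group $S$, and $\K(M)$ separates the points of $M$.
\end{lemma}
\begin{proof}
Let $L$ be a connected Levi subgroup of $G$. Connected linear semisimple groups have finite centre, so a subgroup of finite index of the centre of $L$ acts trivially on both $D$ and $\K(M)$. An element $\gamma$ of this subgroup is central in $G$ and preserves each flat fibre. The stabilizer of the fibre is transitive on it, so $\gamma$ has constant displacement there and is a translation, by a vector $b$.

The K\"ahler functions generating this stabilizer restrict to polynomials on the fibre. Being $\gamma$-invariant, they are constant in the direction $b$. Since their differentials span, $b=0$. Thus $L$ has finite centre. The compact factor of an Iwasawa decomposition of $L$ then fixes a point, so the solvable factor and the radical of $G$ generate a transitive solvable group. Theorem \ref{structure}$(iii)$ provides $S$.

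Let $\Sc\subseteq\K(M)$ be the preimage of $\fr s$. The moment map $M\to\Sc^*$ is a covering of a coadjoint orbit of a split solvable group. Such orbits are simply connected, so the map is injective.
\end{proof}

We may now regard $G$ as a subgroup of $GL(\K(M))$. For a connected subgroup $H$, let $\overline H$ be the identity component, in the usual topology, of its Zariski closure. Note that $\overline H$ normalizes $H$. We call $H$ \textit{triangular} if it is upper triangular in some real basis. A triangular group is contractible and has no nontrivial compact subgroup.

\begin{lemma}\label{hull}
$S$ is triangular, and $\overline G=K\overline S$ for every stabilizer $K$. Every compact subgroup of $\overline G$ lies in $G$ and fixes a point of $M$.
\end{lemma}
\begin{proof}
Let $X\in\fr s$, and let $\Sigma\subseteq\overline G$ be the torus generated by the elliptic part of its Jordan decomposition. Since $S$ is split, $\Sigma$ centralizes $S$. Choosing a maximal compact subgroup of $G\rtimes\Sigma$ that contains $\Sigma$, we see that $\Sigma$ normalizes the stabilizer $K'$ of some point $x$. From $G=SK'$ we get $(\sigma h\sigma^{-1})x=hx$ for $\sigma\in\Sigma$ and $h\in G$. Replacing $h$ by $hs$, with $s\in S$, gives $\sigma h\sigma^{-1}=h$. So $X$ has real eigenvalues on $\fr g$, hence on $\K(M)$, and $S$ is triangular by Lie's theorem.

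The connected group $G\overline S=K\overline S$ is semialgebraic. It thus has the dimension of its Zariski closure, and equals $\overline G$. Since $\overline G/K\cong\overline S$ is contractible, $K$ is maximal compact in $\overline G$. Its conjugates are maximal compact subgroups of the normal subgroup $G$.
\end{proof}

The commutative group $\overline A$ decomposes as $T\times A'$, with $T$ a torus and $A'$ triangular. By Lemma \ref{hull}, $T$ lies in $G$ and fixes a point $o$. It acts trivially on $\A$, so $T\subseteq A$ by Lemma \ref{centralizer}. Put $m=\dim T$, and let $K$ be the stabilizer of $o$.

\begin{lemma}\label{weights}
The nonzero weights of $T$ on $T_oM$, counted with multiplicity, form a basis $\alpha_1,\dots,\alpha_m$ of $\fr t^*$.
\end{lemma}
\begin{proof}
The isotropy algebra of $o$ in $\fr a$ consists of elliptic elements, so it is $\fr t$. Hence $\fr a\cdot o$ is an isotropic subspace of real dimension $n-m$ of the complex space $(T_oM)^T$. There are thus at most $m$ nonzero weights. They span $\fr t^*$ because $T$ acts effectively.
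\end{proof}

\begin{lemma}\label{normalize}
Either $T$ normalizes $S$, or $M$ is a ball.
\end{lemma}
\begin{proof}
Let $R$ be the connected normal subgroup of $G$ generated by the radical and the compact simple Levi factors. Suppose first that $T\subseteq R$. The group $\overline{RS}$ has a compact Levi factor, so it is the semidirect product of a compact group and a normal triangular group $U$. We have $S\subseteq U$, since $S$ is triangular. From $G=SK$ and $U\cap K=\{1\}$ we get $U\cap G=S$. Hence $R$, and with it $T$, normalizes $S$.

Suppose now that $T\not\subseteq R$. Choose a $T$-invariant Levi subalgebra, and a noncompact simple factor $\fr l$ of it to which $\fr t$ projects nontrivially. The projection of $\fr k$ lies in a maximal compact subalgebra $\fr k'$ of $\fr l$, and $T$ acts nontrivially on the quotient $\fr l/\fr k'$ of $\fr g/\fr k=T_oM$. We may assume that $\pm\alpha_1$ occur in this quotient.

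The nilradical $\fr n$ of $\fr g$ meets $\fr k$ trivially, since a skew nilpotent operator is zero. It thus embeds in the kernel of $\fr g/\fr k\to\fr l/\fr k'$. By Lemma \ref{weights}, the weights of $\fr n_\C$ belong to
\[
\{0,\pm\alpha_2,\dots,\pm\alpha_m\}.
\]
No two of them differ by $\alpha_1$. A nonzero vector of weight $\alpha_1$ in $\fr l_\C$ therefore annihilates $\fr n_\C$, and simplicity gives $[\fr l,\fr n]=0$. For the radical $\fr r$ we obtain $[\fr l,\fr r]=[\fr l,[\fr l,\fr r]]\subseteq[\fr l,\fr n]=0$. So $\fr l$ is an ideal, and $\fr g=\fr l$ by Lemma \ref{ideal}. As $G$ is linear and $K$ is maximal compact, $M$ is Hermitian symmetric. It is a ball by Lemma \ref{reflection}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{position}]
Let $\mathcal B$ be the $\overline G$-orbit of $\fr s$ in the Grassmannian of $\fr g$. It is a $K$-orbit by Lemma \ref{hull}, hence compact. If $M$ is not a ball, $T$ fixes a point of $\mathcal B$ by Lemma \ref{normalize}. If $M$ is a ball and $m=n$, we are in case $(a)$. If $M$ is a ball and $m<n$, then $T$ fixes a geodesic pointwise, and so a boundary point. It normalizes the Iwasawa group attached to that point, which is a conjugate of $S$.

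Outside case $(a)$, the compact set $\mathcal B^T$ is therefore nonempty, and it is $A'$-invariant. A triangular group has a fixed point in every nonempty compact invariant subset of a projective space \cite{Vin61}. After conjugating $S$, we may thus assume that $A$ normalizes $S$.

Since $T\subseteq A$, we have $A=T\times(A\cap A')$. The solvable group $(A\cap A')S$ has real weights, so it is triangular and meets $K$ trivially. It must equal $S$. This gives $\fr a=\fr t\oplus(\fr a\cap\fr s)$.
\end{proof}

\section{Lagrangian subalgebras and the Poisson distribution}\label{sec:lag}

Let a split solvable group $S$ act simply transitively by holomorphic isometries on a simply connected K\"ahler manifold $M$. Let $\Sc\subseteq\K(M)$ be the preimage of $\fr s$, and identify $\fr s=\Sc/\R$ with $T_oM$. The integrability of $J$ reads
\begin{equation}\label{nij}
[Jx,Jy]=J[Jx,y]+J[x,Jy]+[x,y]\qquad(x,y\in\fr s).
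\end{equation}
By a theorem of Gindikin, Piatetski-Shapiro and Vinberg \cite[Part II]{GPV}, $\fr s$ is an iterated semidirect sum of an abelian K\"ahler ideal and of elementary K\"ahler algebras. In terms of $\Sc$, the statement is that
\[
\Sc=\fr f_0\oplus\dots\oplus\fr f_r,\qquad
\fr f_0=\R E_0\oplus W_0,\qquad
\fr f_k=\R E_k\oplus W_k\oplus\R H_k\quad(k\geq1),
\]
where $E_0=1$ and:
\begin{itemize}
\item the spaces $W_k$ and the planes $\R E_k\oplus\R H_k$ are complex and mutually orthogonal in $T_oM$;
\item $\{w,w'\}=\omega_o(w,w')E_k$ and $\{E_k,w\}=0$ for $w,w'\in W_k$;
\item $\{H_k,E_k\}=E_k$ and $\{H_k,w\}=w/2$ for $w\in W_k$;
\item for $j>k$, the algebra $\fr f_j$ commutes with $E_k$ and $H_k$, and preserves $W_k$;
\item $E_k(o)=1$, while $H_k$ and the elements of $W_k$ vanish at $o$.
\end{itemize}
For $x\in\bigoplus_{j>k}\fr f_j$, we denote by $\rho_k(x)$ the action of $x$ on $W_k$. It is infinitesimally symplectic and has real eigenvalues. Hence
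\begin{equation}\label{vanish}
\rho_k(x)\text{ vanishes on any invariant complex subspace on which it commutes with }J,
\end{equation}
because it is skew on such a subspace.

\begin{proposition}\label{lagrangian}
Let $(M,\A)$ be a pair with $\A\subseteq\Sc$. One of the following holds.
\begin{description}
\item[$(a)$] For some $j\geq1$, we have $W_j=0$, the algebra $\fr f_j$ commutes with all the other $\fr f_k$, and $\A$ contains an element $H_j+cE_j$.
\item[$(b)$] $\A=\bigoplus_k(\R E_k\oplus L_k)$ with $L_k$ Lagrangian in $W_k$, and $\A$ is an ideal of $\Sc$.
\end{description}
\end{proposition}
\begin{proof}
For $k\geq1$, the projection of $\fr s$ onto $\bigoplus_{j\geq k}\fr f_j$ is a homomorphism. The image of $\fr a$ is a commutative algebra of functions, so it is isotropic. Since $\fr a$ itself is Lagrangian, subtraction shows that its projection to each of $W_0,\fr f_1,\dots,\fr f_r$ is isotropic. Counting dimensions, $\fr a$ is the direct sum of these projections $\fr a_k$, and each of them is Lagrangian.

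Put $L_0=\fr a_0$. Let $k\geq1$. If $\fr a_k$ lies in $\R E_k\oplus W_k$, the $\omega$-orthogonal of $E_k$, then $\fr a_k=\R E_k\oplus L_k$ with $L_k$ Lagrangian. Otherwise $\fr a_k$ contains an element with a nonzero $H_k$-component. The centralizer of this element in $\fr f_k$ is a line, so $W_k=0$ and $\fr a_k=\R(H_k+cE_k)$; we then put $L_k=0$. In all cases, for $x\in\fr a_j$ and $j>k$, the operator $\rho_k(x)$ kills $L_k$. Being infinitesimally symplectic, it satisfies
\begin{equation}\label{square}
\rho_k(x)W_k\subseteq L_k,\qquad\rho_k(x)^2=0.
\end{equation}

Suppose that $x=H_j+cE_j\in\fr a$, and let $k<j$. Then $[\rho_k(x),\rho_k(E_j)]=\rho_k(E_j)$ with $\rho_k(x)$ nilpotent, so $\rho_k(E_j)=0$. By \eqref{nij}, $\rho_k(JE_j)$ commutes with $J$, and it vanishes by \eqref{vanish}. This is case $(a)$.

Suppose that no such element exists. We prove by descending induction on $k$ that $\bigoplus_{j\geq k}(\R E_j\oplus L_j)$ is an ideal of $\bigoplus_{j\geq k}\fr f_j$. Put $\fr a'=\bigoplus_{j>k}\fr a_j$ and $\fr s'=\bigoplus_{j>k}\fr f_j=\fr a'\oplus J\fr a'$, and assume that $\fr a'$ is an ideal of $\fr s'$. In view of the bracket relations and of \eqref{square}, we only have to check that $\rho_k(\fr s')$ preserves $L_k$.

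Let $U\subseteq L_k$ be the span of $\rho_k(\fr a')W_k$. Its $\omega$-orthogonal $U^\omega$ in $W_k$ is the common kernel of $\rho_k(\fr a')$, and both spaces are $\fr s'$-invariant. We have $U^\omega=U\oplus Z$, where $Z=U^\omega\cap JU^\omega$. For $x\in\fr a'$ and $w\in Z$, identity \eqref{nij} reduces to
\[
\rho_k(Jx)\,Jw=J\,\rho_k(Jx)\,w.
\]
The left side is in $U^\omega$ and the right side is in $JU^\omega$. So $\rho_k(Jx)$ preserves $Z$ and commutes with $J$ there, and \eqref{vanish} gives $\rho_k(\fr s')Z=0$. Therefore $\rho_k(\fr s')L_k\subseteq\rho_k(\fr s')U^\omega\subseteq U\subseteq L_k$.
\end{proof}

It remains to bring back the torus.

\begin{proposition}\label{poisson}
In case $(b)$ of Proposition \ref{position}, the potential at every regular point is of type \textup{(III)} or \textup{(IV)}.
\end{proposition}
\begin{proof}
Under $T$ we have $\Sc=\Sc_0\oplus\Pi_1\oplus\dots\oplus\Pi_m$, where $\Sc_0$ is the fixed subalgebra and $\Pi_j$ is a plane with weights $\pm\alpha_j$. Let $S_0$ be the group generated by $\Sc_0$. The orbit $M_0=S_0\cdot o$ is the component through $o$ of the fixed set of $T$, a complex submanifold of dimension $n-m$. With $\A_0=\A\cap\Sc\subseteq\Sc_0$, it forms a pair to which Proposition \ref{lagrangian} applies.

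The action of $\Sc_0$ on $\Pi_j$ commutes with rotations and has real eigenvalues. It is therefore scalar, given by a character $\chi_j$. For $i\neq j$ we have $\{\Pi_i,\Pi_j\}=0$, because $\pm\alpha_i\pm\alpha_j$ are not weights. Choose a basis $q_j,p_j$ of $\Pi_j$, orthonormal at $o$, such that $\ell_j=\{q_j,p_j\}\in\Sc_0$ has the value $1$ at $o$. The Jacobi identity gives
\begin{equation}\label{semi}
\{f,\ell_j\}=2\chi_j(f)\,\ell_j\qquad(f\in\Sc_0).
\end{equation}

\textit{Case $(a)$ of Proposition \ref{lagrangian}.} Here $\Sc_0=(\R E\oplus\R H)\oplus\Sc'$ is a sum of two ideals, and $H+cE\in\A$. By \eqref{semi}, each $\ell_j$ lies in $\R E$ or in $\Sc'$, and $\chi_j$ vanishes on the other ideal. So $E$, $H$ and the $\Pi_j$ with $\ell_j\in\R E$ span a complex ideal of $\fr s$ whose orthogonal complement is also an ideal. This is the elementary K\"ahler algebra of a ball, which is thus a factor of $M$, hence all of $M$. Conjugating by $\exp(\R E)$, we may take $c=0$. Then $A$ consists of the dilations and of the rotations of the coordinates $w_1,\dots,w_{n-1}$ in \eqref{siegel}. The potential is of type (III).

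\textit{Case $(b)$.} Now $\A_0$ is an abelian ideal of $\Sc_0$, so it acts nilpotently, and $\chi_j(\A_0)=0$ by \eqref{semi}. Hence $\ell_j$ commutes with $\A$, and $\ell_j\in\A_0$ by Lemma \ref{centralizer}. The group $S_0$ normalizes $\A_0$. It therefore acts affinely on the means of $(M_0,\A_0)$, with an open orbit, and preserves the variance function $V_0$. The $\ell_j$ are semi-invariants, positive on $M_0$.

Complete a basis of $\A_0$ to a basis of $\A$ by generators $N_1,\dots,N_m$ of $T$ such that
\[
N_j(o)=0,\qquad\{q_i,N_j\}=\tfrac12\delta_{ij}\,p_j,\qquad\{p_i,N_j\}=-\tfrac12\delta_{ij}\,q_j.
\]
The $\Pi_j$ and the $\ell_j$ span a nilpotent ideal of $\Sc$ in which the $\ell_j$ are central. So every point of $M$ can be written $\gamma\cdot x$, with $x\in M_0$ and $\gamma\in\exp(\bigoplus\Pi_j)$. From the brackets we find
\[
X\circ\gamma=X\quad(X\in\A_0),\qquad N_j\circ\gamma=N_j+\sqrt{\lambda_j}\,w_j+\lambda_j\ell_j,
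\]
for some $\lambda_j\geq0$ and some unit vectors $w_j\in\Pi_j$.

At the fixed point $x$, the functions $N_j$ and $w_j$ vanish, and so does $\grad N_j$. The gradients of $\A_0,w_1,\dots,w_m$ lie in distinct weight spaces, and are thus orthogonal. The gradients of $q_j$ and $p_j$ are orthogonal vectors of the same length in a complex line, so $\|\grad w_j\|^2=\{q_j,p_j\}(x)=\ell_j(x)$. Since $\gamma$ is an isometry, \eqref{gram} shows that at $\gamma\cdot x$ we have $N_j=\lambda_j\ell_j$ and, for $X,Y\in\A_0$,
\begin{gather*}
V(X,Y)=V_0(X,Y),\qquad V(X,N_j)=\lambda_jV_0(X,\ell_j),\\
V(N_i,N_j)=\lambda_i\lambda_jV_0(\ell_i,\ell_j)+\delta_{ij}\lambda_j\ell_j.
\end{gather*}
At a regular point all $\lambda_j$ are positive. Setting $\lambda_j=e^{v_j}$, we recognize the first and second derivatives of (IV), where $\varphi$ is the potential of $(M_0,\A_0)$. The two potentials have the same variance function, so they are equivalent.
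\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
By Lemmas \ref{globalize} and \ref{product}, a homogeneous potential is a sum of potentials of pairs with $M$ irreducible or flat. These are determined by Propositions \ref{compact}, \ref{position} and \ref{poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After an equivalence, the potential of a homogeneous family is, near some point, a sum as in Theorem \ref{geom}. Under the corresponding member, the blocks of the statistic are independent, and each summand is the potential of an exponential family. For types (II) and (III) nothing more is needed.

For type (I), fix all the variables but one. A Laplace transform of a positive measure is singular at any finite end of its interval of convergence. So $(c+e^\theta)^s$, with $c>0$, must be entire, and $s$ is an integer.

For type (IV), fixing $v$ shows that $\varphi$ is, up to a translation, the potential of the family generated by a marginal law. By Lemma \ref{local}, this is a transformation family and the $\ell_j$ are intensities. Its Poisson extension has the given potential.
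\end{proof}

The same analysis settles a question about tube domains.

\begin{corollary}\label{tubes}
Let $\Theta\subseteq\R^n$ be a convex domain containing no line. The biholomorphisms of $\Theta+i\R^n$ act transitively if and only if $\Theta$ is affinely isomorphic to the product of a cube $]0,1[^k$, $k\geq0$, and an affinely homogeneous convex domain.
\end{corollary}
\begin{proof}
The condition is sufficient, since a strip is biholomorphic to a disc. Conversely, the Bergman metric has the form \eqref{tube}, and turns a homogeneous tube into a pair on which $A$ acts freely. In each factor of Lemma \ref{product} the torus is then trivial, so $\A\subseteq\Sc$. By Proposition \ref{lagrangian}, the factor is a disc with a hyperbolic flow, or else $A$ is normal in a transitive group. The affine manifold $M/A$ is a bounded interval in the first case, and is affinely homogeneous in the second. The base $\Theta$ is the product of these quotients.
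\end{proof}

\section{Transformation families, gamma and Gaussian variables}\label{sec:transf}

To make Theorem \ref{main} explicit, we describe the transformation families. The first proposition is a coordinate form of the structure theory of \cite{Vin63,Shi}. When the block $u_0$ is absent, the second is a form of Gindikin's criterion \cite{Gin,Ish}.

\begin{proposition}\label{normalform}
Up to equivalence, the parameters of a transformation family split into blocks $u_0,(t_1,u_1),\dots,(t_r,u_r)$, with $t_k\in\R$ and $u_k\in\R^{m_k}$, so that near the origin
\begin{equation}\label{nf}
\psi=\tfrac12u_0^{\top}P_0^{-1}u_0-\sum_{k=1}^rs_k\ln\Delta_k,\qquad
\Delta_k=1-t_k-\tfrac12u_k^{\top}P_k^{-1}u_k.
\end{equation}
Here $s_k>0$, and $P_k=I-Q_k$, where $Q_k$ is a symmetric matrix depending linearly on the blocks of index greater than $k$. The $\Delta_k$ are semi-invariants of a transitive affine group preserving the family, and $\det P_k=\prod_{j>k}\Delta_j^{n_{kj}}$, where $n_{kj}$ is the rank of $\partial Q_k/\partial t_j$.
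\end{proposition}
\begin{proof}
The manifold $T\E$ is itself homogeneous, and $A$ acts freely. We argue as in Corollary \ref{tubes}. Disc factors with a hyperbolic flow are excluded, because the normalizer of that flow is not transitive. So we are in case $(b)$ of Proposition \ref{lagrangian}.

Each $f\in\Sc$ acts on the means as an affine vector field $\{f,\cdot\}$ preserving the Hessian of $\psi^*$. Hence $\{f,\psi^*\}$ is an affine function. We normalize $\psi^*$ so that it vanishes together with its differential at $\eta(o)$.

Consider the first block, of index $k$. Write $E=E_k$, let $y_i$ be an orthonormal basis of $L_k$, and let $x$ be the vector of the later coordinates. Choose $w_i\in JL_k$ with $\{w_i,y_j\}=\delta_{ij}E$. By \eqref{square} and the Jacobi identity, $\{w_i,x\}=\frac12\partial_{y_i}Q(y)$ for a vector valued quadratic form $Q$. In the coordinates $E$, $y$ and $\tilde x=x-Q(y)/2E$, the elements $w_i$ and $H_k$ act as $E\partial_{y_i}$ and $E\partial_E+\frac12\sum y_i\partial_{y_i}$.

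An affine function is determined by its value and differential at $\eta(o)$, and there the Hessian of $\psi^*$ is block diagonal. Hence $\{w_i,\psi^*\}=y_i$ and $\{H_k,\psi^*\}=s_k(E-1)$ for some $s_k>0$. Integration yields
\[
\psi^*=\frac{|y|^2}{2E}+s_k(E-1-\ln E)+\tilde\psi^*(\tilde x).
\]
For $k=0$ we have $E=1$, and the middle term is absent. Taking the Legendre transform and rescaling $t_k,u_k$, we obtain the $k$th term of \eqref{nf} plus $\tilde\psi(\theta')$. Here $\theta'$ is dual to $x$, the matrix $Q_k$ is that of $\theta'\cdot Q$, and $\Delta_k=1/E$. The function $\tilde\psi^*$ is the restriction of $\psi^*$ to the affine subspace $\{E=1,\,y=0\}$, which is preserved by $\fr s'=\bigoplus_{j>k}\fr f_j$. We can therefore iterate, and \eqref{nf} follows.

The map $\eta\mapsto\tilde x$ is the quotient by the normal subgroup generated by $\fr f_k$, so it is equivariant. It follows that $\Delta_j$ is a semi-invariant, whose character is nonzero on $H_j$ and zero on the other $H_i$. For $j>k$, these characters form a basis of the characters of $\fr s'$. On the subspace above, $P_k$ is the Hessian of $\psi^*$ in $y$, with $E$ and $x$ fixed. So $\det P_k$ is a semi-invariant of $\fr s'$, and thus a product of powers of the $\Delta_j$. Restricting to the $t_j$-axis identifies the exponents.
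\end{proof}

Keep the matrices $Q_k$, and let the $s_k$ be arbitrary positive numbers. Put $\varepsilon_0=1$ and, recursively,
\[
\sigma_j=s_j-\tfrac12\sum_{k<j}\varepsilon_kn_{kj},\qquad
\varepsilon_j=1\text{ if }\sigma_j>0,\qquad\varepsilon_j=0\text{ otherwise}.
\]
When $\varepsilon_k=1$, let $Z_k$ be a standard Gaussian vector in $\R^{m_k}$, and $G_k$ an independent gamma variable of shape $\sigma_k$, with $G_0=1$. Define a random vector $X_k$ by
\[
\theta\cdot X_k=t_kG_k+\sqrt{G_k}\;u_k\cdot Z_k+\tfrac12Z_k^{\top}Q_kZ_k\qquad(t_0=0).
\]

\begin{proposition}
The function \eqref{nf} is the potential of an exponential family if and only if all $\sigma_j\geq0$. This family is then a transformation family, generated by the law of the independent sum $\sum_{\varepsilon_k=1}X_k$.
\end{proposition}
\begin{proof}
The Laplace transform of $X_k$ is $(\det P_k)^{-1/2}\Phi_k$, where $\Phi_k=\Delta_k^{-\sigma_k}$ for $k\geq1$ and $\Phi_0=\exp(\frac12u_0^{\top}P_0^{-1}u_0)$. If all $\sigma_j\geq0$, the product of these transforms is $e^\psi$. Changing the $s_k$ does not affect the affine invariance of the Hessian, so Lemma \ref{local} applies.

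Conversely, suppose that $\Phi_k\cdot R(\theta')$ is the Laplace transform of a random vector $(G,Y,X')$, where $\theta'$ denotes the later blocks and $G=1$ if $k=0$. For $k\geq1$ the variance of $G$ is $\sigma_k$, so $\sigma_k\geq0$. If $\varepsilon_k=0$, then $R$ is a Laplace transform. If $\varepsilon_k=1$, we compare with $X_k$ for fixed $\theta'$ and use the uniqueness of Laplace transforms in $(t_k,u_k)$. This gives
\[
\mathbb E\big[e^{\theta'\cdot X'}\,\big|\,G,Y\big]=R\,(\det P_k)^{1/2}\exp\big(Y^{\top}Q_kY/2G\big).
\]
Almost surely this holds for a countable dense set of small $\theta'$, and then for all small $\theta'$ by convexity. The exponent is linear in $\theta'$, so $R(\det P_k)^{1/2}$ is a Laplace transform. Repeating the argument for $k=0,\dots,r$ gives all the inequalities.
\end{proof}

\section{K\"ahlerification of a homogeneous family}\label{sec:qm}

In \cite{Mol12}, the K\"ahlerification is defined as $\E^\C=T\E/\Gamma(\E)$, where $\Gamma(\E)$ is the group of holomorphic isometries fixing every K\"ahler function. That $\Gamma(\E)$ is discrete and acts freely and properly is taken there as a hypothesis, and completions of $\E^\C$ are found example by example. For homogeneous families, both points follow from the classification.

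\begin{corollary}
Let $\E$ be a homogeneous exponential family.
\begin{description}
\item[$(i)$] The K\"ahlerification $\E^\C$ exists. It is the complement of finitely many complex hypersurfaces in a simply connected homogeneous K\"ahler manifold $M$, whose points are separated by $\K(M)\cong\K(T\E)$.
\item[$(ii)$] $M$ is the K\"ahler product of projective spaces and of the tangent bundle of a transformation family.
\item[$(iii)$] The map $z\mapsto[e^{z\cdot x/2}]$ induces a holomorphic isometric immersion of $M$ into $(\mathbb P(L^2(\mu)),4g_{FS})$, and every holomorphic isometry of $M$ is induced by a unitary operator.
\end{description}
\end{corollary}
\begin{proof}
$(i)$ For each factor in Theorem \ref{main}, the coordinates $w$ of \S3 define a map to a projective space, to a ball, or to the contractible homogeneous domain on which \eqref{model} is defined. The product $\tau:T\E\to M$ of these maps is a Galois covering of the complement of the coordinate hypersurfaces. By \cite{Nom}, $\K(T\E)=\tau^*\K(M)$. K\"ahler functions separate the points of projective spaces and, by Lemma \ref{separate}, those of the other factors. Hence $\Gamma(\E)$ is the deck group of $\tau$.

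$(ii)$ The balls \eqref{siegel} are the instances of \eqref{model} in which $\E_0$ is a gamma family. In \eqref{model}, put $z'=z-\sum w_j^2\ell_j$ and $\zeta_j=2w_j$. The potential becomes $\varphi\big(\re z'+\frac12\sum(\re\zeta_j)^2\ell_j\big)$. This is the potential of $(X,Y)$, where the $Y_j$ are conditionally independent centred Gaussians of variances $\ell_j(X)$. It is a transformation family: use $S_0$, with the matching rescalings of the $Y_j$, and the maps $Y_j\mapsto Y_j+b_j\ell_j(X)$. Finally, a product of transformation families is a transformation family.

$(iii)$ The vector $e^{z\cdot x/2}$ has squared norm $e^{\psi(\re z)}$, so the map is isometric by \eqref{tube}. These vectors span a dense subspace, by the uniqueness of Fourier transforms. The claims are now Calabi's extension and rigidity theorems \cite{Cal}.
\end{proof}

Thus no flag manifold other than a product of projective spaces arises as a state space in this way, while non-symmetric domains do.

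\begin{example}
Let $\E_0$ be the family of real $2\times2$ Wishart laws of shape $s\geq\frac12$. The lower triangular group acts transitively by $X\mapsto\sigma X\sigma^{\top}$, and $X_{11}$ is an intensity. For the Poisson extension by this intensity, \eqref{model} becomes
\[
-s\ln\det\left(-\re Z-\begin{pmatrix}|w|^2&0\\0&0\end{pmatrix}\right),\qquad Z\in\operatorname{Sym}_2(\C),\quad w\in\C.
\]
The state space $M$ is the domain where the matrix in parentheses is positive definite. This is Piatetski-Shapiro's non-symmetric homogeneous Siegel domain of dimension four, and $\E^\C=M\setminus\{w=0\}$.
\end{example}

\end{document}
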